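\documentclass[11pt]{article}

\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{main}{Theorem}
\newtheorem*{define}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\begin{document}
\title{On multicolor Ramsey numbers of hedgehogs and the generalized triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $r_k(\HH)$ for the $k$-color Ramsey number of an $r$-uniform hypergraph $\HH$. If $\HH$ is not $r$-partite then $r_k(\HH)$ is at least exponential in $k$, and for the graph triangle it is now known to be $k^{\Theta(k)}$. We show that such factorial growth is not the rule for hypergraphs. For the hedgehog $\HH^{(r)}_t$, the $r$-uniform expansion of $K_t$, we prove that
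\[ \Omega_r(tk) \le \log r_k(\HH^{(r)}_t) \le O(tk \log_{(r-1)} k) \]
whenever $t>r\ge 3$ and $k>\binom r2$, where $\log_{(i)}$ is the $i$-fold iterated logarithm. We also improve the upper bound for the generalized triangle $\{abc,abd,cde\}$ from $k!$ to $16\sqrt{k!}$.
\end{abstract}

\section{Introduction}
Given an $r$-uniform hypergraph $\HH$, let $r_k(\HH)$ be the least $n$ for which no coloring of $\binom{[n]}{r}$ with $k$ colors avoids a monochromatic $\HH$. Axenovich, Gy\'arf\'as, Liu and Mubayi \cite{aglm} observed that $r_k(\HH)$ is at most polynomial in $k$ when $\HH$ is $r$-partite, and at least exponential otherwise. The basic question in the second case is how far above exponential the growth must be.

For graphs, the upper bound $k^{O(k)}$ is classical. OpenAI \cite{openai} recently settled an old problem of Erd\H{o}s by proving $r_k(K_3)\ge k^{k/3-o(k)}$, so the triangle has factorial growth. By \cite{aglm}, so does the triple system $K_4^{(3)}-e$. For longer odd cycles it is known that
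\begin{equation}
\label{eq:cycles}
(\log_{(\ell-1)}k)^{k/3-o(k)} \le r_k(C_{2\ell+1}) \le 2^{O_\ell(k)}\,k^{k/\ell},
\end{equation}
where $\log_{(i)}$ denotes the $i$-fold iterated logarithm. The lower bound is due to Steiner \cite{steiner} and the upper bound to Axenovich, Cames van Batenburg, Janzer, Michel and Rundstr\"om \cite{acjmr}; see also \cite{hyc}. To our knowledge, an upper bound of the form $k^{o(k)}$ has not been proved for any non-$r$-partite hypergraph, in any uniformity $r$.

Here we prove such bounds for all expansions of graphs. The \emph{$r$-uniform expansion} of a graph $G$ is obtained by adding $r-2$ new vertices to each edge, with no new vertex used twice. It is $r$-partite exactly when $\chi(G)\le r$. Loose paths and loose cycles are expansions, and Bohman and Zhu \cite{bz} studied the linear growth of $r_k$ for the 3-uniform loose path with three edges. The expansion of $K_t$, which we denote by $\HH^{(r)}_t$, contains the expansion of every graph on $t$ vertices. We call it the \emph{hedgehog}, the name given to $\HH^{(3)}_t$ by Conlon, Fox and R\"odl \cite{cfr}. The best previous bounds we know of for fixed $t\ge4$ are
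\[ 2^{\Omega(k)} \le r_k(\HH^{(3)}_t) \le k^{O(k)}, \]
both of which follow from a theorem of Brada\v{c}, Fox and Sudakov \cite{bfs}.

We also consider the generalized triangle $\F_5=\{abc,abd,cde\}$. The bounds $2^{\Omega(k)}\le r_k(\F_5)\le k!$ were proved in \cite{aglm}, and determining this number is among the open problems listed in \cite{bz}. We prove two theorems.

\begin{main}
\label{main:hedgehog}
If $t>r\ge3$ and $k\ge2$ then
\[ r_k(\HH^{(r)}_t) \le \bigl(200\log_{(r-2)}k\bigr)^{2tk}. \]
\end{main}

\begin{main}
\label{main:f5}
If $k\ge1$ then
\[ r_k(\F_5)\le 16\sqrt{k!}. \]
\end{main}

We complement Theorem~\ref{main:hedgehog} with a lower bound $2^{\Omega_r(tk)}$. Thus $\log r_k(\HH^{(r)}_t)$ is determined up to a factor $O_r(\log_{(r-1)}k)$, uniformly in $t$. In particular, if $G$ is a fixed graph with $\chi(G)\ge4$, then the Ramsey number of its 3-uniform expansion lies between $2^{\Omega(k)}$ and $(\log k)^{O(k)}$, far below that of the triangle. Moreover, comparison with (\ref{eq:cycles}) shows that for every non-bipartite graph $G$ there is a non-$r$-partite $r$-uniform hypergraph $\HH$, for some $r$, with $\log r_k(\HH)=o(\log r_k(G))$.

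The proof of Theorem~\ref{main:hedgehog} has two steps. We first show that, apart from a sparse set of exceptions, the edges of a hedgehog-free hypergraph are cliques of a single $K_t$-free graph. This leads to the following notion.

\begin{define}
An $(r,t)$-cover of a finite set $V$ is a nonempty list of $K_t$-free graphs on $V$ such that every set of at most $r$ vertices is a clique in at least one of the graphs.
\end{define}

We then bound the number of vertices in a cover by induction on $r$. The key point is that the graphs which join one vertex to a large set form an $(r-1,t)$-cover of that set, so there must be many of them. Consequently each step of a neighborhood-chasing argument makes progress in many graphs at once, and we gain one logarithm for each unit of uniformity.

\begin{main}
\label{main:cover}
Let $r\ge2$, $t\ge3$ and $k\ge2$. If $V$ has an $(r,t)$-cover by $k$ graphs then
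\[ \abs{V}\le\bigl(100\log_{(r-2)}k\bigr)^{tk}. \]
\end{main}

Covers by complete $r$-partite graphs are the same as families of perfect hash functions, and for fixed $r$ the least number of these needed for $n$ points is $\Theta(\log n)$ \cite{fk}. By Theorem~\ref{main:cover}, allowing arbitrary $K_t$-free graphs saves at most a factor $O_{r,t}(\log_{(r)}n)$.

Section~2 contains the proofs of Theorems~\ref{main:hedgehog} and~\ref{main:cover}. Theorem~\ref{main:f5} is proved in Section~3, by a chase that shrinks a set of pairs rather than a set of vertices. The lower bound for hedgehogs is in Section~4.

\subsection{Definitions and notation}
Logarithms are to base 2. We set $\log_{(0)}k=k$ and
\[ \log_{(i+1)}k=\max\{1,\log(\log_{(i)}k)\}. \]
A hypergraph is regarded as its set of edges, and we abbreviate $\{x,y,z\}$ to $xyz$. The \emph{trace} of a set $A$ of vertices in a hypergraph $\G$ is
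\[ Tr_\G(A)=\{e\setminus A : A\subseteq e\in\G\}. \]
A \emph{transversal} of $\G$ is a set of vertices meeting every edge, and $\tau(\G)$ is the least size of a transversal. For a graph $G$, we write $G[U]$ for the subgraph induced by $U$ and $N_G(v)$ for the neighborhood of $v$.

The only outside results used in the proofs are Ramsey's theorem and the standard bound
\begin{equation}
\label{eq:es}
r_j(K_t)\le j^{tj}\qquad (j\ge2),
\end{equation}
which comes from the argument of Erd\H{o}s and Szekeres \cite{es}.

\section{Hedgehogs}
Conlon, Fox and R\"odl \cite{cfr} studied hedgehogs with a fixed number of colors and showed that $r_k(\HH^{(3)}_t)$ is polynomial in $t$ for $k=2$ but exponential in $t$ for $k=4$. As in their work, we begin by recording the colors in which each pair of vertices has many extensions.

\subsection{Structure of Hedgehog-Free Hypergraphs}

\begin{lemma}
\label{lem:structure}
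Let $r\ge3$, let $h$ be the number of vertices of $\HH^{(r)}_t$, and let $\G$ be an $\HH^{(r)}_t$-free $r$-uniform hypergraph on $[n]$. There are a $K_t$-free graph $G$ on $[n]$ and a set $\B$ of at most $h\binom n2$ triples such that each $e\in\G$ satisfies at least one of the following:
\begin{itemize}[nosep]
\item $e$ is a clique of $G$;
\item $e$ contains a triple of $\B$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $G$ consist of the pairs $xy$ with $\tau(Tr_\G(xy))>h$. If $G$ had a clique on $t$ vertices, we could extend its pairs one at a time to edges of $\G$, always using new vertices. Indeed, at most $h$ vertices are in use at any time, and so some member of $Tr_\G(xy)$ avoids all of them. This would give a copy of $\HH^{(r)}_t$. Hence $G$ is $K_t$-free.

For each pair $xy\notin G$ choose a transversal $Z_{xy}\subseteq[n]\setminus\{x,y\}$ of $Tr_\G(xy)$ with at most $h$ vertices, and put
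\[ \B=\{xyz : xy\notin G,\ z\in Z_{xy}\}. \]
If $e\in\G$ contains a pair $xy\notin G$, then $e\setminus\{x,y\}$ meets $Z_{xy}$, so $e$ contains a triple of $\B$.
\end{proof}

\subsection{Covers by $K_t$-free graphs: Proof of Theorem~\ref{main:cover}}
A cover assigns to each pair of vertices the set of graphs containing it. Running the Erd\H{o}s--Szekeres argument on such sets of colors is familiar from set-coloring Ramsey numbers \cite{cfhmsv}, where the size of each set is prescribed. In a cover no size is prescribed, and we obtain the lower bound we need from the case of smaller uniformity. Fixing vertices to lower the uniformity also underlies the bound of Fredman and Koml\'os for perfect hashing \cite{fk}.

\begin{lemma}
\label{lem:step}
Let $r,t\ge3$ and $k\ge1$ be integers and let $\lambda\ge1$ be real. Suppose that, for all $1\le j\le k$, every $(r-1,t)$-cover by $j$ graphs has at most $2^{\lambda tj}$ vertices. Then, for all $1\le j\le k$, every $(r,t)$-cover by $j$ graphs has at most $(4e\lambda)^{tj}$ vertices.
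\end{lemma}
\begin{proof}
Let $G_1,\dots,G_j$ be an $(r,t)$-cover of $V$. We may assume $\abs V>2^{tj}$. For distinct $u,v\in V$ let
\[ S(u,v)=\{c\in[j] : uv\in G_c\}, \]
which is a nonempty set.

We construct sets $V=X_0\supset X_1\supset\cdots$ as follows. Suppose that $X_{i-1}$ is defined and has more than $2^{tj}$ vertices. Choose any $v_i\in X_{i-1}$ and partition the other vertices $x\in X_{i-1}$ according to the value of $S(v_i,x)$. At least $\abs{X_{i-1}}/2$ vertices are being partitioned, and
\[ \sum_{S\subseteq[j]}\lambda^{-\abs S}=(1+1/\lambda)^j\le e^{j/\lambda}. \]
So there is a set $S_i\subseteq[j]$ whose class $X_i=\{x\in X_{i-1}\setminus\{v_i\} : S(v_i,x)=S_i\}$ satisfies
\begin{equation}
\label{eq:shrink}
\abs{X_i}\ge\frac{\abs{X_{i-1}}}{2\,e^{j/\lambda}\,\lambda^{\abs{S_i}}}.
\end{equation}
In particular $X_i$ is nonempty, and hence so is $S_i$. We stop at the first index $m$ with $\abs{X_m}\le2^{tj}$.

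Fix $x\in X_m$. For each $c\in[j]$, the vertices $v_i$ with $c\in S_i$ together with $x$ form a clique of $G_c$. Thus $c$ belongs to at most $t-2$ of the sets $S_i$, and
\begin{equation}
\label{eq:total}
m\le\sum_{i=1}^m\abs{S_i}\le(t-2)j.
\end{equation}

We next show that the graphs $G_c[X_i]$ with $c\in S_i$ form an $(r-1,t)$-cover of $X_i$. Let $A\subseteq X_i$ with $1\le\abs A\le r-1$. The set $A\cup\{v_i\}$ is a clique of some $G_c$. For any $a\in A$ we then have $c\in S(v_i,a)=S_i$, as required.

For $i<m$, the hypothesis of the Lemma now gives
\[ 2^{tj}<\abs{X_i}\le2^{\lambda t\abs{S_i}}, \]
so $\abs{S_i}>j/\lambda$. Summing over $i<m$ and using (\ref{eq:total}) and $\lambda\ge1$, we get
\begin{equation}
\label{eq:steps}
\frac{mj}{\lambda}\le(t-2)j+\frac j\lambda\le tj.
\end{equation}
Finally, multiply the inequalities (\ref{eq:shrink}) and apply (\ref{eq:total}) and (\ref{eq:steps}):
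\[ \abs V\le\abs{X_m}\cdot2^m\,e^{mj/\lambda}\,\lambda^{\sum_i\abs{S_i}}\le2^{tj}\cdot2^{tj}\,e^{tj}\,\lambda^{tj}. \qedhere \]
\end{proof}

To prove Theorem~\ref{main:cover}, fix $k$ and $t$ and write $L_i=\log_{(i)}k$. We show by induction on $r\ge2$ that, for all $1\le j\le k$, every $(r,t)$-cover by $j$ graphs has at most $(100L_{r-2})^{tj}$ vertices.

A $(2,t)$-cover by $j$ graphs yields a $j$-coloring of a complete graph with no monochromatic $K_t$. It therefore has fewer than $t$ vertices if $j=1$, and fewer than $j^{tj}$ vertices if $j\ge2$, by (\ref{eq:es}). This settles the case $r=2$.

For $r\ge3$, the inductive hypothesis allows us to apply Lemma~\ref{lem:step} with
\[ \lambda=\log(100L_{r-3})\le7+L_{r-2}\le8L_{r-2}. \]
Since $32e<100$, we have $4e\lambda\le100L_{r-2}$, which completes the induction. \qed

\subsection{Multicolor Ramsey number for the hedgehog: Proof of Theorem~\ref{main:hedgehog}}
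Let $n=r_k(\HH^{(r)}_t)-1$ and take a $k$-coloring of $\binom{[n]}r$ with no monochromatic hedgehog. As $t>r$, the hedgehog has $h=t+(r-2)\binom t2\le t^3$ vertices. Apply Lemma~\ref{lem:structure} to each color $c$ to obtain a graph $G_c$ and a set of triples $\B_c$. The union $\B$ of the sets $\B_c$ has at most $khn^2/2$ triples.

Select each vertex independently with probability $p=(khn)^{-1/2}$, and then delete one vertex from each triple of $\B$ that was entirely selected. The expected number of remaining vertices is at least
\[ pn-p^3\cdot\frac{khn^2}2=\frac12\sqrt{\frac n{kh}}. \]
Hence there is a set $U$ that contains no triple of $\B$ and satisfies $n\le4kh\abs U^2$.

We claim that $\abs U\le(100\log_{(r-2)}k)^{tk}$. This is clear if $\abs U<r$, because $r<t$. Otherwise, each set of at most $r$ vertices of $U$ lies in an $r$-subset $e$ of $U$. If $c$ is the color of $e$, then $e$ is a clique of $G_c$, since it contains no triple of $\B_c$. So $G_1[U],\dots,G_k[U]$ is an $(r,t)$-cover of $U$, and the claim follows from Theorem~\ref{main:cover}.

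For $t\ge4$ and $k\ge2$ we have $4kt^3+1\le4^{tk}$. Therefore
\[ r_k(\HH^{(r)}_t)=n+1\le(4kt^3+1)\bigl(100\log_{(r-2)}k\bigr)^{2tk}\le\bigl(200\log_{(r-2)}k\bigr)^{2tk}, \]
and Theorem~\ref{main:hedgehog} is proved. \qed

\section{Generalized Triangle}
The bound $r_k(\F_5)\le k!$ of \cite{aglm} is proved by removing one color at a time, at a cost of a factor of about $k$ in the number of vertices. We pay the same factor in the number of \emph{pairs}, which accounts for the square root.

\subsection{Traces in $\F_5$-Free Hypergraphs}

\begin{lemma}
\label{lem:trace}
Let $\G$ be an $\F_5$-free triple system and let $E$ be a graph with $E\subseteq Tr_\G(z)$ for some vertex $z$.
\begin{enumerate}[(i),nosep]
\item If $vw$ and $xy$ are disjoint edges of $E$, then $vxy\notin\G$.
\item For every vertex $w$, no triple of $\G$ is contained in $N_E(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
No edge of $E$ contains $z$. If (i) fails, then $xyz$, $xyv$ and $zvw$ form a copy of $\F_5$. If $xyu\in\G$ is contained in $N_E(w)$, then $zwx$, $zwy$ and $xyu$ form a copy of $\F_5$.
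\end{proof}

\begin{definition}
Given a coloring of the triples of $[n]$, a graph $E$ on $[n]$ is anchored in color $c$ if $E$ is contained in the trace of a single vertex in the hypergraph of color $c$.
\end{definition}

\subsection{Multicolor Ramsey number for the generalized triangle: Proof of Theorem~\ref{main:f5}}
Put $f(0)=2$ and $f(j)=r_j(\F_5)-1$ for $j\ge1$. In a coloring with no monochromatic $\F_5$, a set whose triples use at most $j$ colors has at most $f(j)$ vertices.

Let $g(j)$ be the supremum of $\abs E$ over all $n$, all colorings of $\binom{[n]}3$ with no monochromatic $\F_5$ (in any number of colors), and all graphs $E$ on $[n]$ that are anchored in all but at most $j$ of the colors. Taking a $j$-coloring on $f(j)$ vertices and letting $E$ be complete, we see that $\binom{f(j)}2\le g(j)$. Thus
\begin{equation}
\label{eq:fg}
f(j)\le\sqrt{2g(j)}+1.
\end{equation}

\begin{lemma}
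\label{lem:recursion}
We have $g(0)\le3$, and $g(j)\le j\,g(j-1)+2f(j)-1$ for all $j\ge1$. In particular every $g(j)$ is finite.
\end{lemma}
\begin{proof}
Consider a coloring with no monochromatic $\F_5$ and a nonempty graph $E$ that is anchored in every color outside a set $J$, where $\abs J\le j$. By Lemma~\ref{lem:trace}(ii), the triples inside any neighborhood of $E$ have colors in $J$. So the maximum degree of $E$ is at most $f(j)$.

Fix an edge $vw\in E$. At most $2f(j)-1$ edges of $E$ meet $\{v,w\}$. For any other edge $xy\in E$, the color of $vxy$ lies in $J$ by Lemma~\ref{lem:trace}(i). If $j=0$ there are no such edges, and $\abs E\le3$. If $j\ge1$, partition these edges into graphs $E_c$, $c\in J$, according to the color of $vxy$. Each $E_c$ is anchored in color $c$ by the vertex $v$, and it remains anchored in every color outside $J$. Hence $\abs{E_c}\le g(j-1)$, and the bound follows.
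\end{proof}

Combining Lemma~\ref{lem:recursion} with (\ref{eq:fg}) gives $g(j)\le j\,g(j-1)+2\sqrt{2g(j)}+1$, that is,
\[ \bigl(\sqrt{g(j)}-\sqrt2\bigr)^2\le j\,g(j-1)+3. \]
Taking square roots and dividing by $\sqrt{j!}$, we obtain
\[ \sqrt{\frac{g(j)}{j!}}\le\sqrt{\frac{g(j-1)}{(j-1)!}}+\frac{\sqrt2+\sqrt3}{\sqrt{j!}}. \]
Since $\sum_{j\ge1}(j!)^{-1/2}<5/2$, it follows that
\[ \sqrt{\frac{g(k)}{k!}}\le\sqrt3+\frac52\bigl(\sqrt2+\sqrt3\bigr)<9.6. \]
One more application of (\ref{eq:fg}) gives $r_k(\F_5)=f(k)+1\le14\sqrt{k!}+2\le16\sqrt{k!}$. \qed

\section{Lower bound for the hedgehog}
We now show that the factor $tk$ in the exponent of Theorem~\ref{main:hedgehog} is necessary. The construction combines two known ideas: coloring an $r$-set by a color that is missing from its pairs, as in \cite{cfr}, and random perfect hashing, as in \cite{aglm,fk}.

\begin{theorem}
\label{thm:lower}
For every $r\ge3$ there is $c_r>0$ such that $r_k(\HH^{(r)}_t)\ge2^{c_rtk}$ for all $t>r$ and $k>\binom r2$.
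\end{theorem}
\begin{proof}
Put $q=\binom r2+1$ and $N=\max\{r,\lfloor e^{(t-1)/(2q)}\rfloor\}$. Color the pairs of $[N]$ independently and uniformly with $q$ colors, and let $G_c$ be the graph of pairs whose color is not $c$. The pairs of any $r$-set miss some color, so every $r$-set is a clique of some $G_c$.

We can choose the coloring so that every $G_c$ is $K_t$-free. This is automatic if $N=r$. Otherwise, the expected total number of copies of $K_t$ in these graphs is
\[ q\binom Nt\Bigl(1-\frac1q\Bigr)^{\binom t2}\le\frac q{t!}\Bigl(Ne^{-(t-1)/(2q)}\Bigr)^t<1. \]

A uniformly random map from a fixed $r$-set to $[N]$ fails to be injective with probability at most
\[ \min\Bigl\{1-\frac{r!}{r^r},\ \frac1N\binom r2\Bigr\}\le2^{-at}, \]
where $a>0$ depends only on $r$. (The first term handles bounded $t$ and the second handles large $t$.) Let $m=\lfloor k/q\rfloor$ and $n=\lfloor2^{atm/r}\rfloor$. Since $\binom nr2^{-atm}<1$, there are maps $\phi_1,\dots,\phi_m:[n]\to[N]$ such that every $r$-subset of $[n]$ is mapped injectively by at least one of them.

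Give each $r$-subset $A$ of $[n]$ a color $(i,c)$ for which $\phi_i$ maps $A$ injectively onto a clique of $G_c$. This uses at most $mq\le k$ colors. If there were a hedgehog of color $(i,c)$, then $\phi_i$ would map its underlying $K_t$ onto a copy of $K_t$ in $G_c$, which is impossible. So $r_k(\HH^{(r)}_t)\ge n+1>2^{atm/r}$. As $m\ge k/(2q)$, we may take $c_r=a/(2qr)$.
\end{proof}

\section{Conclusion}
We have not been able to remove the iterated logarithm that separates Theorems~\ref{main:hedgehog} and~\ref{thm:lower}. It enters only through the graph bound (\ref{eq:es}) at the base of the induction, and by \cite{openai} that bound cannot be replaced by an exponential one. We suspect that nevertheless $r_k(\HH^{(3)}_4)=2^{\Theta(k)}$. This would be a qualitative difference from graphs, since (\ref{eq:cycles}) shows that no graph has purely exponential multicolor Ramsey numbers.

For the generalized triangle, it remains open whether $r_k(\F_5)=k^{o(k)}$. The method of Section~2 does not apply directly. Blow-ups of Steiner triple systems are $\F_5$-free, so the pairs with many extensions in an $\F_5$-free hypergraph can form arbitrarily large cliques.

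\end{document}
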